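\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Fdot}{\dot{\mathcal{F}}}
\newcommand{\Bdot}{\dot{\mathcal{B}}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\madm}{m_{_{ADM}}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
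\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A short proof of the second-order mass estimate
       for static vacuum extensions of small Bartnik data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartnik data close to those of the Euclidean unit sphere have a locally unique asymptotically flat static vacuum extension, whose mass was computed to second order by Wiygul. We give a short, self-contained proof of this theorem, including existence and uniqueness. The linearized equations are solved, with no gauge condition, by scalar potential theory and integration along rays. The quadratic term of the mass then follows from the linearized solution alone, by differentiating the first variation formula for the mass.
\end{abstract}

\maketitle

\section{Motivation and statement of the result}

In favorable cases Bartnik's quasilocal mass \cite{Bar} of a surface is expected to equal the ADM mass of a static vacuum metric on its exterior that induces the given metric and mean curvature. For data near those of the round sphere Wiygul \cite{W2} expanded the mass of this extension to second order, and from the expansion he deduced an upper bound for the Bartnik mass of small geodesic spheres. Our aim is a simpler proof of his main theorem, which we state after fixing some notation.

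\subsection*{Definitions and notation}
Let $r=\abs{x}$ on $\R^3$, let $M=\{r\geq 1\}$, and let $\Sigma=\partial M$. We write $\delta$ and $\Delta$ for the Euclidean metric and Laplacian, $\sigma$ and $\Delta_\sigma$ for the round metric and Laplacian on $\Sigma$, $\Lie$ for the Lie derivative, and $D=r\partial_r$. For a metric $g$ on $M$, let $\nu$ be the unit normal of $\Sigma$ pointing toward infinity, $\gamma=\gamma[g]$ the induced metric, and $A$ the restriction of $\frac12\Lie_\nu g$ to $T\Sigma$. As in \cite{W2} the mean curvature is $H=H[g]=-\tr_\gamma A$, so that $H[\delta]=-2$. The pair $(\gamma,H)$ is the Bartnik data of $g$. A ring marks the trace-free part of a symmetric tensor on $\Sigma$. Unless another metric is indicated, operations on $M$ refer to $\delta$, and operations and integrals on $\Sigma$ refer to $\sigma$.

Fix $\alpha\in(0,1)$. The space $C^{k,\alpha,\beta}$ consists of the functions or tensors $F$ on $M$, taken in Cartesian components, for which
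\[
  \norm{F}_{k,\alpha,\beta}
  :=\sup_{\lambda\geq1}\lambda^\beta
     \norm{F(\lambda\,\cdot)}_{C^{k,\alpha}(\{1\leq r\leq 2\})}
\]
is finite; for $\beta\geq0$ this is equivalent to the norm used in \cite{W2}. On $\Sigma$ we write $\norm{\cdot}_{k,\alpha}$ for the usual H\"older norm. An \emph{asymptotically flat static vacuum pair} is a metric $g$ and a function $\Phi$ on $M$ with $g-\delta,\ \Phi-1\in C^{2,\alpha,3/4}$ and
\begin{equation}\label{static}
  \nabla^2_g\Phi=\Phi\Ric[g],\qquad \Delta_g\Phi=0 .
\end{equation}
This class contains the one considered in \cite{W2}, where $C^{3,\alpha,1}$ is required. The ADM mass is
\[
  \madm[g]=\frac1{16\pi}\lim_{\lambda\to\infty}\int_{r=\lambda}
  (\div g-d\tr g)(\partial_r).
\]

\subsection*{Result}

\begin{theorem}[Mass estimate; Wiygul \cite{W2}]\label{main}
There are constants $\epsilon_0,\rho,C>0$, depending only on $\alpha$, such that the following hold for all data $(\gamma,H)=(\sigma+\eta,-2+\kappa)$ on $\Sigma$ with $\epsilon:=\norm{\eta}_{3,\alpha}+\norm{\kappa}_{2,\alpha}<\epsilon_0$.
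\begin{enumerate}[(i)]
\item There is an asymptotically flat static vacuum pair $(g,\Phi)$ with Bartnik data $(\gamma,H)$ and
$\norm{g-\delta}_{3,\alpha,1}+\norm{\Phi-1}_{3,\alpha,1}\leq C\epsilon$.
\item Every asymptotically flat static vacuum pair $(g',\Phi')$ with the same data and $\norm{g'-\delta}_{2,\alpha,3/4}<\rho$ is the pullback of $(g,\Phi)$ by a diffeomorphism of $M$ fixing $\Sigma$ pointwise.
\item Put $\tau=\tr\eta$. There is a unique harmonic function $v$ on $M$ that vanishes at infinity and satisfies
\begin{equation}\label{veq}
  v_{rr}=2\kappa+\div\div\mathring\eta-\tfrac12(\Delta_\sigma+2)\tau
  \quad\text{on }\Sigma,
\end{equation}
and the equation
\begin{equation}\label{feq}
  (\Delta_\sigma+2)f=\kappa-(v-v_r)\quad\text{on }\Sigma
\end{equation}
has a solution $f$. We have $\abs{\madm[g]-m_1-m_2}\leq C\epsilon^3$, where
\begin{equation}\label{m1m2}
\begin{aligned}
  m_1&=\frac1{16\pi}\int_\Sigma(2\kappa-\tau),\\
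  m_2&=\frac1{16\pi}\int_\Sigma
   \Big[\kappa(\tau-f-v)+\tfrac12(v-v_r)(v+2f)+\tfrac12\abs{\mathring\eta}^2\Big],
\end{aligned}
\end{equation}
and $m_2$ is the same for all solutions $f$ of \eqref{feq}.
\end{enumerate}
\end{theorem}

For small $\epsilon$, item (ii) applies in particular to all extensions with $\norm{g'-\delta}_{3,\alpha,1}=O(\epsilon)$, which is the uniqueness asserted in \cite{W2}.

Existence was first proved by Miao \cite{Miao} under a symmetry assumption. Anderson \cite{And} proved existence and local uniqueness in general, using the gauge-fixed elliptic system of Anderson and Khuri \cite{AK}. An and Huang \cite{AH1,AH2} have treated much more general exterior domains, most recently through a stability property of the mass. The term $m_1$ was found in \cite{W1}. To find $m_2$, Wiygul \cite{W2} constructs the extension to second order. This requires the second variation of the boundary data and a right inverse for the linearized Ricci operator, which he builds by extending divergence-free tensors across the boundary. Harvie and Wang \cite{HW} gave a simpler computation for the data of small geodesic spheres. They take existence from \cite{And} and expand the Komar integral and the Gauss equation to second order.

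The proof below, which is special to the exterior of a ball in dimension three, needs no Fredholm theory for a boundary-value system, no extension of divergence-free tensors, and no second-order expansion of the metric or of any curvature. It rests on two observations.

First, integration along rays gains a derivative on \emph{harmonic} functions, by an argument going back to Hardy and Littlewood \cite{HL}. A single Poisson equation makes the source of the linearized Einstein equation harmonic. The path integral of Christiansen, Hu and Sande \cite{CHS}, based here at infinity, then solves that equation with the full gain of two derivatives. (For gains obtained instead by averaging the base point see \cite{CM,CH}.)

Second, the derivative of the mass along static vacuum metrics is a boundary integral. This formula comes from the Hamiltonian of Regge and Teitelboim \cite{RT} and appears in \cite[Proposition~3.7]{AK}. Differentiating it once gives $m_2$.

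Several other ingredients are borrowed. From \cite{W1,W2} we take the description of linearized solutions by a diffeomorphism and a harmonic conformal factor, the resulting boundary system, the preliminary Poisson equation, and the idea of solving up to an error which the Bianchi identity removes. The conformal form of the static equations is classical and is used for the extension problem in \cite{Ell}. All of these ingredients are proved below; we assume only textbook material, such as that recalled in Appendix~\ref{appC}.

\subsection*{Outline}
Section~\ref{linear} solves the linearized problem. Sections~\ref{exist}, \ref{unique} and \ref{mass} prove items (i), (ii) and (iii) of Theorem~\ref{main} in turn. The three appendices collect standard curvature identities, first variations of the boundary geometry, and routine H\"older estimates.

\section{The conformal static system and its linearization}\label{linear}

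For $\Phi>0$ write $\Phi=e^{-u/2}$ and $g=e^u\tg$. By \eqref{conformal}, system \eqref{static} is equivalent to $2\Ric[\tg]=du\otimes du$ and $\Delta_{\tg}u=0$. The first of these equations is equivalent to the vanishing of
\[
  E:=2\Ric[\tg]-R[\tg]\,\tg-du\otimes du+\tfrac12\abs{du}_{\tg}^2\,\tg ,
\]
and the contracted Bianchi identity gives
\begin{equation}\label{bianchi}
  \div_{\tg}E=-(\Delta_{\tg}u)\,du .
\end{equation}
For $p=(\tg,u)$ set
\[
  \Fcal(p):=\big(E,\ \Delta_{\tg}u,\ \gamma[e^u\tg]-\sigma,\ H[e^u\tg]+2\big).
\]
Our problem is $\Fcal(p)=(0,0,\eta,\kappa)$. Near the flat solution $p_\circ=(\delta,0)$ we write $\Fcal(p_\circ+w)=\Fdot w+\Qcal(w)$, with linear part
\[
  \Fdot(h,v)=\big(\inc h,\ \Delta v,\ \Bdot(h+v\delta)\big).
\]
Here $\Bdot$ is the linearization of $g\mapsto(\gamma[g],H[g])$ at $\delta$, and $\inc$, given by \eqref{inc}, is twice the linearized Einstein tensor.

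For $k\in\{2,3\}$ we use the following Banach spaces, in each of which the first entry is a symmetric $2$-tensor:
\begin{align*}
  \Dcal^k&=C^{k,\alpha}(\Sigma)\times C^{k-1,\alpha}(\Sigma),\\
  \Xcal^k&=C^{k,\alpha,3/2}\times\big(\R\,r^{-1}\oplus C^{k,\alpha,3/2}\big),\\
  \Ycal^k&=C^{k-2,\alpha,7/2}\times C^{k-2,\alpha,7/2}\times\Dcal^k .
\end{align*}
Let $\Ycal^k_0\subset\Ycal^k$ be the closed subspace on which the first entry is divergence-free in the sense of distributions. Since $\div\inc=0$ and $\Delta r^{-1}=0$, the operator $\Fdot$ maps $\Xcal^k$ boundedly to $\Ycal^k_0$. Each term in the two interior entries of $\Qcal(w)$ is a smooth function of $w$ times $w\,\partial^2w$ or $\partial w\,\partial w$, and $2+2\cdot\frac34=\frac72$. Hence
\begin{equation}\label{Q}
  \Qcal:C^{k,\alpha,3/4}\to\Ycal^k\text{ is smooth near }0,
  \qquad \Qcal(0)=0,\qquad d\Qcal(0)=0 .
\end{equation}
Note that $\Xcal^k\subset C^{k,\alpha,1}\subset C^{k,\alpha,3/4}$.

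The next lemma supplies the regularity for both the interior and the boundary equations.

\begin{lemma}[Integration along rays]\label{ray}
Let $j\geq0$ and $c<\beta$. If $w\in C^{j,\alpha,\beta}$ is harmonic, then
\[
  I_cw(x):=-\int_1^\infty t^{c-1}w(tx)\,dt
\]
is harmonic, $(D+c)I_cw=w$, and $\norm{I_cw}_{j+1,\alpha,\beta}\leq C\norm{w}_{j,\alpha,\beta}$.
\end{lemma}

\begin{proof}
Normalize $\norm{w}_{j,\alpha,\beta}=1$. Then $\norm{w(t\,\cdot)}_{j,\alpha,\beta}\leq t^{-\beta}$, so $I_cw$ is harmonic and bounded in $C^{j,\alpha,\beta}$. The equation follows on integrating by parts in $t$. Interior estimates for harmonic functions give the asserted bound away from $\Sigma$.

Let $d=r-1$. The same interior estimates, applied to $\partial^jw-\partial^jw(x)$ on the ball $B_d(x)$, give $\abs{\partial^{j+2}w}\leq Cd^{\alpha-2}$ for $0<d\leq5$. They also give $\abs{\partial^{j+2}w}\leq Cr^{-\beta-j-2}$ for $r\geq2$. Since $\abs{tx}-1\geq d+t-1$, for $0<d\leq2$ we find
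\[
  \abs{\partial^{j+2}I_cw}
  \leq C\int_1^2(d+t-1)^{\alpha-2}\,dt+C\int_2^\infty t^{c-\beta-1}\,dt
  \leq Cd^{\alpha-1}.
\]
Join two points near $\Sigma$ at small distance $\ell$ by a path of length at most $C\ell$ that goes radially outward by $\ell$, then across, then radially back. Integrating the last bound along this path shows that the values of $\partial^{j+1}I_cw$ at the two points differ by at most $C\ell^\alpha$.
\end{proof}

In what follows $\Gcal$ is the right inverse of $\Delta$ provided by Lemma~\ref{poisson}, applied componentwise.

\begin{prop}[The interior equation]\label{interior}
For every divergence-free symmetric tensor $F\in C^{k-2,\alpha,7/2}$ there is a symmetric $h\in C^{k,\alpha,3/2}$, depending linearly and boundedly on $F$, with $\inc h=F$.
\end{prop}

\begin{proof}
Put $h_0=\Gcal\big((\tr F)\delta-F\big)\in C^{k,\alpha,3/2}$ and $F_1=F-\inc h_0\in C^{k-2,\alpha,7/2}$. Since $\div F=0$, formula \eqref{inc} gives $\inc\big((\tr F)\delta-F\big)=\Delta F$ as distributions. Thus $F_1$ is harmonic, as well as divergence-free. By Lemma~\ref{ray},
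\[
  S:=I_2I_3F_1\in C^{k,\alpha,7/2},\qquad (D+2)(D+3)S=F_1 .
\]
The tensor $S$ is symmetric, and it is divergence-free because $\partial_iI_c=I_{c+1}\partial_i$. Define the symmetric tensor $h_1\in C^{k,\alpha,3/2}$ by
\[
  (h_1)_{bd}=\varepsilon_{bpq}U_{pd}\,x_q,\qquad
  U_{pd}=\varepsilon_{dmn}S_{pm}\,x_n .
\]
We apply twice the identity $\curl(V\times x)=(D+2)V$, valid for divergence-free vector fields $V$. As $S$ is symmetric and divergence-free, $\partial_pU_{pd}=0$, and so
\[
  \varepsilon_{iab}\partial_a(h_1)_{bd}=(D+2)U_{id}
  =\varepsilon_{dmn}\big((D+3)S\big)_{im}\,x_n .
\]
The rows of $(D+3)S$ are again divergence-free. Taking the curl in the index $d$ therefore gives $\inc h_1=(D+2)(D+3)S=F_1$, and $h=h_0+h_1$ is the desired solution.
\end{proof}

Now let $Z$ be a vector field on $M$ with $Z|_\Sigma=X+f\partial_r$, where $X$ is tangent to $\Sigma$, and let $v$ be harmonic. We have $\inc\Lie_Z\delta=0$, and by \eqref{flatvar} the equation $\Fdot(\Lie_Z\delta,v)=(0,0,\eta,\kappa)$ reduces to the system
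\begin{equation}\label{system}
  \text{(a)}\ \ \eta=\Lie_X\sigma+(2f+v)\sigma,
  \qquad
  \text{(b)}\ \ \kappa=(\Delta_\sigma+2)f+v-v_r
\end{equation}
on $\Sigma$. Equation (b) is just \eqref{feq}.

\begin{lemma}[The boundary system; cf.\ \cite{W1,W2}]\label{boundary}
Let $(\eta,\kappa)\in\Dcal^k$ and $\tau=\tr\eta$.
\begin{enumerate}[(i)]
\item Exactly one harmonic function $v\in C^2_{loc}(M)$ vanishing at infinity satisfies \eqref{veq}. It belongs to $\R\,r^{-1}\oplus C^{k,\alpha,3/2}$.
\item For this $v$ the system \eqref{system} has a solution $X,f\in C^{k+1,\alpha}(\Sigma)$. The triple $(v,X,f)$ depends linearly and boundedly on $(\eta,\kappa)$.
\item If $X,f\in C^{3}(\Sigma)$ and a harmonic $v\in C^2_{loc}(M)$ vanishing at infinity solve \eqref{system} with $(\eta,\kappa)=(0,0)$, then $v=0$ and $X+f\partial_r$ is the restriction of a Killing field of $\R^3$.
\end{enumerate}
\end{lemma}

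\begin{proof}
(i) Let $w\in C^{k-2,\alpha,1}$ be the decaying harmonic extension of the right side of \eqref{veq}. If $v$ is harmonic and vanishes at infinity, then the same is true of $r^2v_{rr}=D(D-1)v$. So \eqref{veq} is equivalent to $D(D-1)v=w$ on $M$. By Lemma~\ref{ray}, $v=I_0I_{-1}w\in C^{k,\alpha,1}$ is a solution, and being harmonic it lies in $\R\,r^{-1}\oplus C^{k,\alpha,2}$. The difference of two solutions is affine along rays and decays, so it is zero.

(ii) The trace-free part and the trace of (a) are
\begin{equation}\label{split}
  \mathring\eta=\Lie_X\sigma-(\div X)\sigma,
  \qquad
  \tfrac12\tau=\div X+2f+v .
\end{equation}
Apply $\Delta_\sigma+2$ to the second equation. Using \eqref{divdiv} and $\Delta_\sigma v=-v_{rr}-2v_r$, we obtain
\[
  \tfrac12(\Delta_\sigma+2)\tau
  =\div\div\mathring\eta+2\big[(\Delta_\sigma+2)f+v-v_r\big]-v_{rr}.
\]
Thus, when (a) holds and $v$ is harmonic, (b) is equivalent to \eqref{veq}. Now solve the first equation of \eqref{split} for $X\in C^{k+1,\alpha}$ (Appendix~\ref{appC}) and the second for $f\in C^{k,\alpha}$. Then (a) and (b) hold, and Schauder estimates for (b) give $f\in C^{k+1,\alpha}$.

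(iii) By the equivalence just shown, $v_{rr}=0$ on $\Sigma$, so $v=0$ by (i). By \eqref{split}, $X$ is conformal Killing, that is $X=a-(a\cdot x)x+b\times x$ for some $a,b\in\R^3$, and $f=-\frac12\div X=a\cdot x$. Hence $X+f\partial_r=a+b\times x$.
\end{proof}

\begin{prop}[The linearized problem]\label{lin}
Let $k\in\{2,3\}$.
\begin{enumerate}[(i)]
\item The map $\Fdot:\Xcal^k\to\Ycal^k_0$ has a bounded linear right inverse $T$. It satisfies $T(0,0,\eta,\kappa)=(\Lie_Z\delta,v)$ with $Z|_\Sigma=X+f\partial_r$ and $(v,X,f)$ as in Lemma~\ref{boundary}(ii).
\item If $w\in C^{2,\alpha,3/4}$ and $\Fdot w=0$, then $w=(\Lie_Z\delta,0)$ for some $Z\in C^{3,\alpha}_{loc}(M)$ vanishing on $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), solve the two interior equations by Proposition~\ref{interior} and by $\Gcal$. Correct the boundary data by adding $(\Lie_Z\delta,v)$ from Lemma~\ref{boundary}(ii), where $Z$ is $X+f\partial_r$ extended constantly along rays and multiplied by a fixed cutoff function.

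For (ii), write $w=(h,v)$. Since $\inc h=0$, we have $h=\Lie_Z\delta$ by Saint-Venant's theorem (Appendix~\ref{appA}). By Lemma~\ref{boundary}(iii), $v=0$ and we may subtract a Killing field from $Z$ to make it vanish on $\Sigma$.
\end{proof}

\section{Existence of the extension}\label{exist}

The first entry of $\Fcal$ need not be divergence-free, so we project it. For a vector field $V\in C^{0,\alpha,9/2}$ set
\[
  JV:=\Lie_{\Gcal V}\delta-(\div\Gcal V)\delta\in C^{1,\alpha,7/2}.
\]
Then $\div JV=\Delta\Gcal V=V$. Replacing the first entry $F$ by $F-J\div F$ therefore defines a bounded projection $P:\Ycal^3\to\Ycal^3_0$.

By \eqref{Q} and Proposition~\ref{lin}(i), the map $y\mapsto P\Fcal(p_\circ+Ty)$ is smooth near $0$ in $\Ycal^3_0$, fixes $0$, and has the identity as its derivative there. The inverse function theorem yields a smooth map $(\eta,\kappa)\mapsto p=(\tg,u)\in p_\circ+\Xcal^3$, defined near $0\in\Dcal^3$, such that
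\begin{equation}\label{solution}
  P\Fcal(p)=(0,0,\eta,\kappa),
  \qquad
  p=p_\circ+T(0,0,\eta,\kappa)+O(\epsilon^2)\ \text{ in }\Xcal^3 .
\end{equation}
This $p$ has the right boundary data and satisfies $\Delta_{\tg}u=0$ and $E=J\div E$. By \eqref{bianchi} we have $\div_{\tg}E=0$, so
\[
  \norm{E}_{1,\alpha,7/2}
  \leq C\norm{(\div-\div_{\tg})E}_{0,\alpha,9/2}
  \leq C\epsilon\norm{E}_{1,\alpha,7/2}.
\]
Hence $E=0$ for small $\epsilon$. Since $\Xcal^3\subset C^{3,\alpha,1}$, the pair $g=e^u\tg$, $\Phi=e^{-u/2}$ satisfies item (i) of Theorem~\ref{main}.

\section{Uniqueness up to diffeomorphism}\label{unique}

Write $\norm{\cdot}_*=\norm{\cdot}_{2,\alpha,3/4}$, and let $p$ be the solution just constructed. This norm involves one derivative fewer than we control for $p$, which pays for the derivative lost in composing $p$ with a diffeomorphism.

\begin{lemma}[Halving the distance between solutions]\label{halve}
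Suppose that $\Fcal(p')=\Fcal(p)$ and that $\epsilon$ and $s:=\norm{p'-p}_*$ are sufficiently small. Then there is a diffeomorphism $\phi=\id+\xi$ of $M$ with
\[
  \xi|_\Sigma=0,\qquad \norm{\xi}_{3,\alpha,-1}\leq Cs,
  \qquad \norm{(\phi^{-1})^*p'-p}_*\leq s/2 .
\]
\end{lemma}

\begin{proof}
Let $y=\Fdot(p'-p)=\Qcal(p-p_\circ)-\Qcal(p'-p_\circ)$. By the first expression its first entry is divergence-free. By the second and \eqref{Q}, $\norm{y}_{\Ycal^2}\leq C(\epsilon+s)s$. Applying Proposition~\ref{lin} with $k=2$ to $p'-p-Ty$, we find $Z$ vanishing on $\Sigma$ with
\begin{equation}\label{almostgauge}
  \norm{p'-p-(\Lie_Z\delta,0)}_*\leq C(\epsilon+s)s .
\end{equation}
In particular $h=\Lie_Z\delta$ satisfies $\norm{h}_*\leq Cs$. The identity
$2\partial_i\partial_jZ_l=\partial_ih_{jl}+\partial_jh_{il}-\partial_lh_{ij}$
gives $\norm{\partial^2Z}_{1,\alpha,7/4}\leq Cs$. Integrating along rays and over large circles, we see that
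\[
  \partial Z=B+N,\qquad B\text{ a constant matrix},\qquad \norm{N}_*\leq Cs .
\]
The matrix $B$ is antisymmetric because $h$ decays. Also $\abs{B}\leq Cs$, because $\partial Z$ annihilates $T\Sigma$ and every vector is tangent to $\Sigma$ at some point.

Fix a smooth function $\chi$ with $\chi=0$ on $\Sigma$ and $\chi=1$ for $r\geq2$, and put
\[
  \xi=Z+\chi\,(e^B-I-B)x .
\]
Then $\xi|_\Sigma=0$ and $\norm{\xi}_{3,\alpha,-1}\leq Cs$, so $\phi=\id+\xi$ is a diffeomorphism by Lemma~\ref{compose}. We claim that
\[
  \norm{\phi^*\delta-\delta-\Lie_Z\delta}_*\leq Cs^2 .
\]
On bounded sets this holds because the tensor equals $\Lie_{\xi-Z}\delta+(\partial\xi)^T\partial\xi$. For $r\geq2$ it holds because $\partial\phi=e^B+N$ with $e^B$ orthogonal, while $\Lie_Z\delta=N+N^T$.

Lemma~\ref{compose} also gives $\norm{\phi^*(p-p_\circ)-(p-p_\circ)}_*\leq C\epsilon s$. Together with \eqref{almostgauge} these estimates yield $\norm{p'-\phi^*p}_*\leq C(\epsilon+s)s$. Pulling back by $\phi^{-1}$ completes the proof.
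\end{proof}

Let $(g',\Phi')$ be as in item (ii) of Theorem~\ref{main}. Integration along rays from infinity and the first equation in \eqref{static} give
\[
  \norm{\Phi'-1}_*\leq C\norm{\partial^2\Phi'}_{0,\alpha,11/4}
  \leq C\rho\,\big(1+\norm{\Phi'-1}_*\big).
\]
For small $\rho$ it follows that $\norm{\Phi'-1}_*\leq C\rho$. So $\Phi'>0$, and the corresponding pair $p_0=(\Phi'^2g',-2\log\Phi')$ satisfies $\Fcal(p_0)=\Fcal(p)$ and $s_0:=\norm{p_0-p}_*\leq C(\epsilon+\rho)$.

Diffeomorphisms fixing $\Sigma$ pointwise preserve the equations and the Bartnik data, so Lemma~\ref{halve} can be iterated. We obtain $\phi_n=\id+\xi_n$ and $p_{n+1}=(\phi_n^{-1})^*p_n$ with
\[
  \norm{p_n-p}_*\leq2^{-n}s_0,\qquad \norm{\xi_n}_{3,\alpha,-1}\leq C2^{-n}s_0 .
\]
The maps $\psi_n=\phi_{n-1}\circ\dots\circ\phi_0$ satisfy $p_0=\psi_n^*p_n$ and $\psi_{n+1}-\psi_n=\xi_n\circ\psi_n$. By induction and Lemma~\ref{compose}, $\norm{\psi_{n+1}-\psi_n}_{3,\alpha,-1}\leq C2^{-n}s_0$ for small $s_0$. Thus $\psi_n$ converges to a map $\psi$ that fixes $\Sigma$ and has $\norm{\psi-\id}_{3,\alpha,-1}\leq Cs_0$. This $\psi$ is a diffeomorphism of $M$, and $p_0=\psi^*p$. Item (ii) follows.

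\section{Expansion of the mass}\label{mass}

If $(\tg,u)\in p_\circ+\Xcal^3$ and $u-2m/r\in C^{3,\alpha,3/2}$, then $e^u\tg-(1+2m/r)\delta\in C^{3,\alpha,3/2}$, so $\madm[e^u\tg]=m$. The mass is therefore a bounded linear functional of $p-p_\circ\in\Xcal^3$, and by Section~\ref{exist} it is a smooth function of $(\eta,\kappa)$ near $0\in\Dcal^3$.

Let $(g_t,\Phi_t)$ be our solution with data $(t\eta,t\kappa)$, and let $m(t)$ be its mass. By Taylor's theorem in $\Dcal^3$,
\begin{equation}\label{taylor}
  \madm[g]=\dot m(0)+\tfrac12\ddot m(0)+O(\epsilon^3),
\end{equation}
where a dot denotes $d/dt$.

\begin{lemma}[First variation of the mass; cf.\ \cite{RT,AK}]\label{firstlaw}
For $0\leq t\leq1$, with all geometric quantities and operations taken with respect to $g_t$,
\begin{equation}\label{mdot}
  16\pi\,\dot m=\int_\Sigma
  \Big[2\Phi\kappa+\big(\tfrac12\Phi H+\nu(\Phi)\big)\tr_\gamma\eta
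       -\Phi\langle\mathring A,\eta\rangle_\gamma\Big]\,d\mu_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Consider the $1$-form
\[
  W=\Phi\,(\div\dot g-d\tr\dot g)-\dot g(\nabla\Phi,\cdot)+(\tr\dot g)\,d\Phi .
\]
By \eqref{static} every $g_t$ is scalar-flat, and
\[
  \div W=\Phi\big(\div\div\dot g-\Delta_g\tr\dot g-\langle\Ric,\dot g\rangle\big)
  =\Phi\dot R=0 .
\]
Since $\dot g-2\dot m\,\delta/r\in C^{3,\alpha,3/2}$, the flux of $W$ at infinity is $16\pi\dot m$. This must equal its flux through $\Sigma$. There, with $\omega=\dot g(\nu,\cdot)|_{T\Sigma}$, formula \eqref{Hvar} gives
\[
  W(\nu)=2\Phi\dot H-\Phi\langle A,\dot\gamma\rangle
   +\nu(\Phi)\tr_\gamma\dot\gamma-\div_\gamma(\Phi\omega).
\]
Integrate, and substitute $\dot\gamma=\eta$, $\dot H=\kappa$ and $A=\mathring A-\frac12H\gamma$.
\end{proof}

At $t=0$ formula \eqref{mdot} reads $\dot m(0)=m_1$. To differentiate it, recall from \eqref{solution} and Proposition~\ref{lin}(i) that $\dot g=\Lie_Z\delta+v\delta$ and $\dot\Phi=-v/2$ at $t=0$, with $(v,X,f)$ solving \eqref{system}. Hence, at $t=0$,
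\[
  \big(\tfrac12\Phi H+\nu(\Phi)\big)^{\textstyle\cdot}=\tfrac12(\kappa+v-v_r),
  \qquad
  (\tr_\gamma\eta)^{\textstyle\cdot}=-\abs{\eta}^2,
  \qquad
  (d\mu_\gamma)^{\textstyle\cdot}=\tfrac12\tau\,d\mu_\sigma .
\]
Moreover $\mathring A$ vanishes at $t=0$, and by \eqref{flatvar} its derivative is the trace-free part of $-\nabla^2f$. Therefore
\[
  16\pi\,\ddot m(0)=\int_\Sigma
  \Big[-v\kappa+\tfrac12(\kappa+v-v_r)\tau+\abs{\eta}^2
   +\langle\nabla^2f,\mathring\eta\rangle+\tfrac12\tau(2\kappa-\tau)\Big].
\]
By \eqref{divdiv}, \eqref{split} and \eqref{feq},
\[
  \int_\Sigma\langle\nabla^2f,\mathring\eta\rangle
  =\int_\Sigma(\div X)(\Delta_\sigma+2)f
  =\int_\Sigma\big(\tfrac12\tau-v-2f\big)\big(\kappa-(v-v_r)\big).
\]
Inserting this and $\abs{\eta}^2=\abs{\mathring\eta}^2+\frac12\tau^2$, we arrive at
\[
  16\pi\,\ddot m(0)=\int_\Sigma
  \Big[2\kappa(\tau-f-v)+(v-v_r)(v+2f)+\abs{\mathring\eta}^2\Big]=32\pi\,m_2 .
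\]
With \eqref{taylor} this is the required expansion.

Lemma~\ref{boundary} has already established the claims about $v$ and the solvability of \eqref{feq}. Any other solution of \eqref{feq} is $f+f_0$ with $(\Delta_\sigma+2)f_0=0$, and using it changes $16\pi m_2$ by
\[
  \int_\Sigma f_0\,(v-v_r-\kappa)=-\int_\Sigma f_0\,(\Delta_\sigma+2)f=0 .
\]
This completes the proof of Theorem~\ref{main}. \qed

\appendix

\section{Curvature identities}\label{appA}

In dimension three, with $\tg=\Phi^2g$ and $u=-2\log\Phi$, the formulas for a conformal change of metric read
\begin{equation}\label{conformal}
  \Ric[\tg]-\tfrac12du\otimes du
  =\Ric[g]-\Phi^{-1}\nabla_g^2\Phi-\Phi^{-1}(\Delta_g\Phi)\,g,
  \qquad
  \Delta_{\tg}u=-2\Phi^{-3}\Delta_g\Phi .
\end{equation}
With $\varepsilon_{iab}$ the permutation symbol, the linearization of $2\Ric-Rg$ at $\delta$ is
\begin{equation}\label{inc}
\begin{aligned}
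  (\inc h)_{ij}&:=\varepsilon_{iab}\varepsilon_{jcd}\,\partial_a\partial_ch_{bd}\\
  &\phantom{:}=-\Delta h_{ij}-\partial_i\partial_j\tr h
   +\partial_i(\div h)_j+\partial_j(\div h)_i
   +(\Delta\tr h-\div\div h)\,\delta_{ij}.
\end{aligned}
\end{equation}
The first line shows that $\div\inc h=0$ and $\inc\Lie_Z\delta=0$.

Saint-Venant's theorem is the converse: if $h\in C^{2,\alpha}_{loc}(M)$ is symmetric and $\inc h=0$, then $h=\Lie_Z\delta$ with $Z\in C^{3,\alpha}_{loc}(M)$. Indeed, the $1$-forms $(\partial_jh_{il}-\partial_lh_{ij})\,dx^i$ are then closed. As $M$ is simply connected, they equal $d\Omega_{jl}$ for an antisymmetric $\Omega$. The forms $(h_{jl}+\Omega_{jl})\,dx^j$ are closed in turn, and we write them as $2\,dZ_l$.

Finally, on $(\Sigma,\sigma)$ the linearized scalar curvature $\div\div\eta-\Delta_\sigma\tr\eta-\tr\eta$ vanishes for $\eta=\Lie_X\sigma$. Equivalently,
\begin{equation}\label{divdiv}
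  \div\div\big(\Lie_X\sigma-(\div X)\sigma\big)=(\Delta_\sigma+2)\div X .
\end{equation}

\section{First variation of the boundary geometry}\label{appB}

Let $g$ vary with velocity $\dot g$. Let $\{e_a\}$ be an orthonormal frame on $\Sigma$, and put $\omega=\dot g(\nu,\cdot)|_{T\Sigma}$. Varying the Christoffel symbols and the unit conormal gives the first formula below, and the product rule gives the second:
\begin{align*}
  2\dot H&=2\langle A,\dot\gamma\rangle+H\dot g(\nu,\nu)
    +2(\nabla_{e_a}\dot g)(e_a,\nu)-(\nabla_\nu\dot g)(e_a,e_a),\\
  (\nabla_{e_a}\dot g)(e_a,\nu)&=\div_\gamma\omega-H\dot g(\nu,\nu)-\langle A,\dot\gamma\rangle .
\end{align*}
Together they yield
\begin{equation}\label{Hvar}
  (\div_g\dot g-d\tr_g\dot g)(\nu)=2\dot H-\langle A,\dot\gamma\rangle-\div_\gamma\omega .
\end{equation}

Now let $g=\delta$ and $\dot g=\Lie_Z\delta+v\delta$, with $Z|_\Sigma=X+f\partial_r$. The first summand amounts to moving $\Sigma$ in $\R^3$ with velocity $Z$, which changes $(\gamma,A)$ at the rate $(\Lie_X\sigma+2f\sigma,\ \Lie_X\sigma-\nabla^2f+f\sigma)$. The second summand contributes $(v\sigma,\ \frac12(v+v_r)\sigma)$. Since $A=\gamma=\sigma$ initially, we have $\dot H=-\tr(\dot A-\dot\gamma)$, and $\mathring A$ varies by the trace-free part of $\dot A-\dot\gamma$. Thus
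\begin{equation}\label{flatvar}
  \dot\gamma=\Lie_X\sigma+(2f+v)\sigma,\qquad
  \dot H=(\Delta_\sigma+2)f+v-v_r,\qquad
  (\mathring A)^{\textstyle\cdot}=-\nabla^2f+\tfrac12(\Delta_\sigma f)\sigma .
\end{equation}

\section{Standard estimates}\label{appC}

Besides Weyl's lemma and interior Schauder estimates \cite{GT}, we use two classical facts.
\begin{enumerate}[(1)]
\item For $j\geq0$ the decaying harmonic extension is bounded from $C^{j,\alpha}(\Sigma)$ to $C^{j,\alpha,1}$. A harmonic function in $C^{j,\alpha,1}$ lies in $\R\,r^{-1}\oplus C^{j,\alpha,2}$, with comparable norm. Both statements follow from the Poisson integral for the ball by the Kelvin transform.
\item The operator $X\mapsto\Lie_X\sigma-(\div X)\sigma$, from vector fields to trace-free symmetric tensors, is the Cauchy--Riemann operator of $T\Sigma$. Its kernel consists of the fields $a-(a\cdot x)x+b\times x$. Its cokernel is the space of holomorphic quadratic differentials, which is zero on the sphere. So it has a bounded right inverse $C^{k,\alpha}\to C^{k+1,\alpha}$.
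\end{enumerate}

\begin{lemma}[Poisson equation with no boundary condition]\label{poisson}
For $j\geq0$ and $\beta\in\{3/2,5/2\}$ there is a bounded linear map $\Gcal:C^{j,\alpha,\beta+2}\to C^{j+2,\alpha,\beta}$ with $\Delta\Gcal w=w$ on $M$.
\end{lemma}

\begin{proof}
Extend $w$ to $\R^3$ by a bounded linear $C^{j,\alpha}$ extension operator, and set
\[
  \Gcal w(x)=-\frac1{4\pi}\int_{\R^3}K(x,y)\,w(y)\,dy .
\]
Here $K$ is $\abs{x-y}^{-1}$ minus its Taylor polynomial in $y$ of degree $n=\lfloor\beta\rfloor-1$. The subtracted terms, $r^{-1}$ and possibly $r^{-3}x\cdot y$, are harmonic for $x\neq0$, so $\Delta\Gcal w=w$ there. We have $\abs{K}\leq C\abs{y}^{n+1}r^{-n-2}$ for $\abs{y}\leq r/2$, and $\abs{K}\leq\abs{x-y}^{-1}+C\abs{y}^nr^{-n-1}$ otherwise. As $n+1<\beta<n+2$, this gives $\abs{\Gcal w}\leq Cr^{-\beta}\norm{w}_{j,\alpha,\beta+2}$ for $r\geq1/2$. Interior Schauder estimates on rescaled annuli finish the proof.
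\end{proof}

\begin{lemma}[Composition]\label{compose}
If $\xi|_\Sigma=0$ and $\norm{\xi}_{3,\alpha,-1}$ is sufficiently small, then $\phi=\id+\xi$ is a diffeomorphism of $M$. For each $\beta$ and $1\leq j\leq3$, composition with $\phi^{\pm1}$ is bounded on $C^{j,\alpha,\beta}$ uniformly in $\xi$. Covariant tensors $F$ satisfy
\[
  \norm{(\phi^{\pm1})^*F}_{2,\alpha,\beta}\leq C\norm{F}_{2,\alpha,\beta},
  \qquad
  \norm{\phi^*F-F}_{2,\alpha,\beta}\leq C\norm{\xi}_{3,\alpha,-1}\norm{F}_{3,\alpha,\beta}.
\]
\end{lemma}

\begin{proof}
Extended by zero, $\xi$ has Lipschitz constant less than $1/2$ on $\R^3$. So $\phi$ is a bi-Lipschitz bijection of $\R^3$ fixing the unit ball, and it restricts to a diffeomorphism of $M$ with $\abs{\phi(x)}$ comparable to $\abs{x}$. The maps $\lambda^{-1}\phi^{\pm1}(\lambda\,\cdot)$, $\lambda\geq1$, are uniformly bounded in $C^{3,\alpha}(\{1\leq r\leq2\})$. The chain rule then gives every assertion but the last. For the last, use $\norm{\partial\xi}_{2,\alpha,0}\leq C\norm{\xi}_{3,\alpha,-1}$ and
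\[
  F\circ\phi-F=\int_0^1\xi^i\,(\partial_iF)\circ(\id+t\xi)\,dt . \qedhere
\]
\end{proof}

\end{document}
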